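# Bayesian learning with best responses: a counterexample and a short proof of the corrected convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Wu, Amin and Ozdaglar (arXiv:2109.00719) says that if best response dynamics converge under every fixed belief, then they converge when the belief is updated by Bayes' rule. It also gives the rate at which false parameters are rejected. We show that the theorem is false as stated, even for a two-player game with Gaussian noise, unique best responses and a unique equilibrium. We then give a short proof of all its conclusions under added hypotheses, and show by example that none of these can simply be dropped. The proof rests on one supermartingale bound and one compactness lemma.

## 1. The problem

### Model

We use the model of [1]. Finitely many players $i\in I$ have compact convex strategy sets $Q_i$ in Euclidean spaces, and $Q=\prod_iQ_i$. (Compactness is implicit in [1], which uses Berge's theorem, and explicit in [2].) The parameter set $S$ is finite, and the true parameter is $s^*$.

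Under parameter $s$ and profile $q$, the payoff vector has density $\phi^s(y\mid q)$ and mean $(u_i^s(q))_{i\in I}$. Both are continuous in $q$. For a belief $\theta\in\Delta(S)$, let $\mathrm{BR}_i(\theta,q_{-i})$ and $\mathrm{EQ}(\theta)$ be the best responses and equilibria of the game with payoffs $\sum_s\theta(s)u_i^s$.

At stage $k$ the players use $q^k$ and receive $y^k$. Let $\mathcal F_k$ describe everything that precedes the draw of $y^k$, including $q^k$. Given $\mathcal F_k$, the vector $y^k$ has density $\phi^{s^*}(\cdot\mid q^k)$.

The prior $\theta^1$ has full support. It is updated at an infinite, possibly random, set of stages. Let $\tau(k)$ be the last such stage up to $k$, counting stage 1. The dynamics are

$$\theta^k(s)\ \propto\ \theta^1(s)\prod_{j<\tau(k)}\phi^s(y^j\mid q^j),\tag{1}$$

$$q_i^{k+1}\in(1-w_i^k)\,q_i^k+w_i^k\,\mathrm{BR}_i(\theta^{k+1},q^k_{-i}).\tag{2}$$

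The three rules of [1] correspond to the following weights.

- *Simultaneous:* $w_i^k=1$.
- *Sequential:* $w_i^k=1$ if $k\equiv i \pmod{|I|}$, and $w_i^k=0$ otherwise.
- *Linear:* $w_i^k=\alpha^k\in[0,1]$.

Write $\mathbb P_q$ and $\mathbb E_q$ for probability and expectation under $\phi^{s^*}(\cdot\mid q)$. With $r_s=\phi^s(y\mid q)/\phi^{s^*}(y\mid q)$, put

$$D_s(q)=\mathbb E_q[-\log r_s],\qquad v_s(q)=\mathbb E_q[(\log r_s)^2],\qquad \zeta_s(q)=\mathbb P_q(r_s=0).$$

Thus $D_s$ is the Kullback–Leibler divergence, and $\phi^{s^*}(\cdot\mid q)\ll\phi^s(\cdot\mid q)$ exactly when $\zeta_s(q)=0$. Let $S^*(q)=\{s:D_s(q)=0\}$.

### The claimed theorem

Theorem 1 of [1] has one assumption.

**(A)** For every $\theta$ and $q^1$, every sequence generated by (2) with constant belief $\theta$ converges to a point of $\mathrm{EQ}(\theta)$.

It asserts that, almost surely:

- **(C1)** $(\theta^k,q^k)\to(\bar\theta,\bar q)$, where $\operatorname{supp}\bar\theta\subseteq S^*(\bar q)$ and $\bar q\in\mathrm{EQ}(\bar\theta)$.
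- **(C2)** If $s\notin S^*(\bar q)$ and $\zeta_s(\bar q)=0$, then $\frac1k\log\theta^k(s)\to-D_s(\bar q)$.
- **(C3)** If $\zeta_s(\bar q)>0$, then $\theta^k(s)=0$ for all large $k$.

### Previous work

The proof in [1] uses two martingale arguments for the beliefs and two auxiliary sequences for the strategies. It treats (C2) by a quantile coupling with an i.i.d. sequence, and (C3) by a separate Borel–Cantelli argument.

The later paper [2] states the same conclusions for upper hemicontinuous update rules. It adds an assumption that holds whenever the equilibrium is unique, and follows the same plan of proof. (References to [2] are to its arXiv text.) The earlier paper [3] treats players who move towards a continuously selected equilibrium. It also treats best responses with vanishing steps, under hypotheses on a differential inclusion. I know of no other proof of the claim and no earlier counterexample.

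The argument in [1] has three gaps.

- The last display in the proof of its Lemma 2 uses the convergence of each auxiliary sequence as though it were uniform in the starting stage.
- Its Lemma 3 deduces a strong law from convergence in distribution.
- The same lemma asserts that $\zeta_s$ is continuous, which need not hold.

### What is new

**The printed statement cannot be proved, because each of (C1), (C2) and (C3) can fail under (A).** Section 5 gives counterexamples. The first also satisfies all the assumptions of [2, Theorem 1].

Sections 2–4 state and prove a corrected theorem. Belief convergence and consistency need no added hypothesis, and consistency no longer depends on convergence of the strategies. The proof uses no auxiliary strategy sequences, no coupling and no result of [1–3].

The techniques have precedents. Powers of likelihood ratios go back to Kakutani [4], and Frick, Iijima and Ishii [5] use them in learning models. No-cycle conditions are standard for asymptotically autonomous systems [6, 7]. Our statement on time averages is an elementary instance of the principle in [8, 9], proved by cutting time into blocks as in [10].

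From probability we use three textbook facts [11]:

- A nonnegative supermartingale converges almost surely to a finite limit.
- The averages of martingale differences with bounded variances tend to zero almost surely.
- Lévy's Borel–Cantelli lemma: for a filtration $(\mathcal G_n)$, events $B_n\in\mathcal G_{n+1}$ occur infinitely often almost surely on $\{\sum_n\mathbb P(B_n\mid\mathcal G_n)=\infty\}$. This is needed only for the counterexamples.

## 2. The corrected theorem

The first part holds for any $\mathcal F_k$-measurable choice of $q^k$. It uses neither (2) nor (A).

**Theorem 1 (beliefs).** Almost surely, the following hold for every $s\in S$.

**(a)** $\theta^k$ converges to some $\bar\theta$, and $\operatorname{supp}\bar\theta\subseteq S^*(q)$ for every limit point $q$ of $(q^k)$.

**(b)** If $q^k\to\bar q$, then $\limsup_k\frac1{\tau(k)}\log\theta^k(s)\le-D_s(\bar q)$.

**(c)** If $q^k\to\bar q$, and $v_s$ is finite on $Q$ and bounded near $\bar q$, then $\frac1{\tau(k)}\log\theta^k(s)\to-D_s(\bar q)$.

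**(d)** If $\sum_k\zeta_s(q^k)=\infty$, then $\theta^k(s)=0$ for all large $k$.

For the second part, suppose that the weights are periodic in $k$. This covers the simultaneous rule, the sequential rule and the linear rule with constant step. Section 6 treats other weights.

A *$\theta$-path* is a sequence $x(0),x(1),\dots$ generated by (2) with constant belief $\theta$, started at any point and any stage. Let $e,e'\in\mathrm{EQ}(\theta)$, possibly equal. Write $e\rightsquigarrow e'$ if there is an $\varepsilon>0$ such that, for every $\delta>0$, some $\theta$-path satisfies

$$|x(0)-e|\le\delta,\qquad |x(t)-e|\ge\varepsilon,\qquad |x(T)-e'|\le\delta\qquad\text{for some }t\le T.\tag{3}$$

In words, paths can start arbitrarily near $e$, leave it, and arrive arbitrarily near $e'$. The missing hypothesis is the following.

**(N)** For every $\theta$, the set $\mathrm{EQ}(\theta)$ is finite and the relation $\rightsquigarrow$ has no cycle. A loop $e\rightsquigarrow e$ counts as a cycle.

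For example, (N) holds if the equilibria are finite in number and Lyapunov stable, because the relation is then empty.

**Theorem 2 (strategies).** Assume (A) and periodic weights. Let $\theta^k\to\bar\theta$ be any convergent sequence of beliefs, and let $(q^k)$ satisfy (2).

**(a)** $\frac1n\sum_{k\le n}\operatorname{dist}(q^k,\mathrm{EQ}(\bar\theta))\to0$.

**(b)** Under (N), $q^k$ converges to a point of $\mathrm{EQ}(\bar\theta)$.

**Corollary 3 (corrected main theorem).** Assume (A) and periodic weights. Almost surely on the event that $q^k$ converges:

- (C1) holds;
- (C2) holds for $s$ if $\tau(k)/k\to1$ and $v_s$ is finite on $Q$ and bounded near $\bar q$;
- (C3) holds for $s$ if $\zeta_s$ is lower semicontinuous at $\bar q$.

Under (N), this event has probability one.

*Proof.* By Theorem 1(a), Theorem 2 applies to almost every sample path. Since $\mathrm{EQ}(\bar\theta)$ is closed, Theorems 1(a) and 2(a) give (C1). Theorem 1(c) gives (C2), and Theorem 1(d) gives (C3). The last sentence is Theorem 2(b). ∎

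The conditions on $v_s$ and $\zeta_s$ hold, for instance, for Gaussian noise with a fixed nonsingular covariance. The condition on $\tau$ holds when the gaps between updates are bounded.

## 3. Proof of Theorem 1

Fix $s$, and drop it from the notation where convenient. Let $R_k$ be the value of $r$ at $(y^k,q^k)$, and let $L_k=\prod_{j<k}R_j$. For $0\le\lambda\le1$ put $m_\lambda(q)=\mathbb E_q[r^\lambda]$, with the convention $0^0=0$.

**Convergence.** Since $m_1\le1$, the sequence $L_k$ is a nonnegative supermartingale and has a finite limit. By (1),

$$\theta^k(s)=\frac{\theta^1(s)L^s_{\tau(k)}}{\sum_{s'}\theta^1(s')L^{s'}_{\tau(k)}}.$$

The denominator converges, and it is at least $\theta^1(s^*)>0$. Hence $\theta^k$ converges, and

$$\log\theta^k(s)=\log L_{\tau(k)}+O(1).\tag{4}$$

**The basic bound.** Since $me^{1-m}\le1$ for $m\ge0$, the process $L_k^\lambda\exp\sum_{j<k}(1-m_\lambda(q^j))$ is also a nonnegative supermartingale. So almost surely, simultaneously for $\lambda=0,\frac12,\frac13,\dots$,

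$$\sup_k\ L_k^\lambda\,\exp\sum_{j<k}\bigl(1-m_\lambda(q^j)\bigr)<\infty.\tag{5}$$

For $0<\lambda<1$, write $f_*=\phi^{s^*}(\cdot\mid q)$ and $f=\phi^s(\cdot\mid q)$. Then

$$m_\lambda=\int f_*^{1-\lambda}f^\lambda,\qquad 1-m_\lambda=\int\bigl[(1-\lambda)f_*+\lambda f-f_*^{1-\lambda}f^\lambda\bigr].$$

Both integrands are nonnegative and continuous in $q$. By Fatou's lemma, both $m_\lambda$ and $1-m_\lambda$ are lower semicontinuous, so $m_\lambda$ is continuous. The second integrand vanishes only where $f=f_*$, so $m_\lambda(q)=1$ implies $s\in S^*(q)$.

**(a)** If $\bar\theta(s)>0$, then $\lim L_k>0$. By (5), $\sum_j(1-m_{1/2}(q^j))<\infty$. Hence $m_{1/2}(q)=1$ at every limit point $q$, and so $s\in S^*(q)$.

**(b)** Put $h_\lambda=(1-m_\lambda)/\lambda$. Taking logarithms in (5) and using continuity gives
$$\limsup_k\tfrac1k\log L_k\le-h_\lambda(\bar q).$$
As $\lambda\downarrow0$, the quantity $(1-r^\lambda)/\lambda$ increases to $-\log r$, and it is at least the integrable function $1-r$. By monotone convergence, $h_\lambda(\bar q)\uparrow D(\bar q)$. Now use (4).

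**(c)** For $0<\lambda<1$ and $r>0$,
$$0\le r^\lambda-1-\lambda\log r\le\lambda^2\bigl((\log r)^2+r\bigr).$$
For $r\le1$ this follows from $e^t-1-t\le t^2/2$ for $t\le0$. For $r\ge1$ it follows from the exponential series. Taking expectations gives $0\le D-h_\lambda\le\lambda(v+1)$. Thus near $\bar q$ the function $D$ is a uniform limit of continuous functions, and $D(q^k)\to D(\bar q)$.

Since $v$ is finite, each $\xi_k=\log R_k+D(q^k)$ is almost surely finite. For each integer $n$, the variables $\xi_k\mathbf 1\{v(q^k)\le n\}$ are martingale differences with variance at most $n$. Almost surely, their averages tend to zero for every $n$. On a path as in (c), there is an $n$ for which the indicator is eventually 1. Hence $\frac1k\log L_k\to-D(\bar q)$, and (4) applies.

**(d)** Take $\lambda=0$ in (5). Here $L_k^0=\mathbf 1\{L_k>0\}$ and $1-m_0=\zeta$. If $\sum_j\zeta(q^j)=\infty$, then $L_k$ must eventually be zero. ∎

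## 4. Proof of Theorem 2

We allow the time set to be either $\{0,1,2,\dots\}$ or $[0,\infty)$. The second case is used only in Section 6. Averages refer to counting or Lebesgue measure, respectively.

Let $X$ be a Lipschitz map from the time set to $Q$. A *limit path* of $X$ is a locally uniform limit of translates $X(t_n+\cdot)$ with $t_n\to\infty$. By the Arzelà–Ascoli theorem, every such sequence of translates has a convergent subsequence.

**Lemma 4.** Let $E\subseteq Q$ be nonempty. Suppose that $\operatorname{dist}(x(t),E)\to0$ for every limit path $x$ of $X$.

**(a)** The average of $\operatorname{dist}(X,E)$ over $[0,T)$ tends to zero as $T\to\infty$.

**(b)** Suppose that $E$ is finite, and that the relation $\rightsquigarrow$ on $E$, defined by (3) using limit paths, has no cycle. Then $X$ converges to a point of $E$.

*Proof.* (a) Fix $\delta>0$. Call an interval *good* if the average of $\operatorname{dist}(X,E)$ over it is less than $\delta$.

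We claim that, for some integer $N$, every time $t\ge N$ starts a good interval $[t,t+\ell)$ with $1\le\ell\le N$. Otherwise, choose an exceptional time $t_N\ge N$ for each $N$. A limit path along these times has average distance at least $\delta$ from $E$ on every $[0,\ell)$ with $\ell\ge1$. This contradicts the hypothesis.

So $[N,\infty)$ can be cut into consecutive good intervals with lengths between 1 and $N$. The average over $[0,T)$ is therefore at most $\delta+2N\operatorname{diam}(Q)/T$.

(b) Fix $\varepsilon>0$ so small that distinct points of $E$ are more than $2\varepsilon$ apart. Since $E$ is finite, we can choose $\delta\le\varepsilon$ so that a limit path can satisfy (3), with this $\varepsilon$ and $\delta$, only if $e\rightsquigarrow e'$.

Use the good intervals for this $\delta$. The $n$th contains a time $t_n$ with $|X(t_n)-e_n|<\delta$ for some $e_n\in E$, and $t_{n+1}-t_n\le2N$. Call $n$ an *excursion* if $|X(t)-e_n|\ge\varepsilon$ for some $t\in[t_n,t_{n+1}]$.

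If $n$ is not an excursion, then $e_{n+1}=e_n$. If infinitely many excursions have $(e_n,e_{n+1})=(e,e')$, then a limit path along them satisfies (3), because their durations are bounded. In that case $e\rightsquigarrow e'$.

Thus the late excursions trace a walk in a finite directed graph without cycles, so there are only finitely many. Hence $X$ eventually stays within $\varepsilon$ of a single point of $E$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 2.* Take $X(k)=q^{k+1}$ and $E=\mathrm{EQ}(\bar\theta)$. Given a limit path, pass to a subsequence on which $t_n$ is constant modulo the period. Best responses are defined by weak inequalities between continuous functions, so they have a closed graph. Since $Q$ is compact, we may pass to the limit in (2). Thus every limit path is a $\bar\theta$-path.

A tail of that path starts at a stage congruent to 1 modulo the period, so it converges to a point of $E$ by (A). Lemma 4 now gives both assertions. ∎

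This completes the proof of the corrected theorem.

## 5. Counterexamples

In all four examples $s^*=0$ and best responses are unique. Beliefs are updated at every stage, except in Section 5.3.

### 5.1 The strategies need not converge

**Theorem 5.** There is a two-player game with two parameters and standard Gaussian noise that has the following properties under both the simultaneous and the sequential rule.

1. Each mean payoff is Lipschitz, and strongly concave in the player's own strategy.
2. Every fixed belief has a unique equilibrium, and every trajectory with that belief reaches it in finitely many steps.
3. For every full-support prior and every $q^1$, the strategies under Bayesian learning almost surely fail to converge.

In the construction, one coordinate doubles until it is large, and a second then resets it to zero. A third remembers the previous belief, so that changes of belief restart the doubling.

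*Proof.* Let $I=S=\{0,1\}$ and $Q_i=[0,1]^3$. Put $\nu=(-1,0,1)$ and

$$g(a,b,c)=\bigl(2a-4b+c,\ \min\{a,\,2b+(2a-1)^+\},\ 0\bigr),$$

$$u_i^s(q)=-\tfrac12\,|q_i-g(q_{-i})|^2+s\,\bigl(2+\langle\nu,q_i\rangle\bigr).$$

Add independent standard Gaussian noise to each payoff. Property 1 is clear.

For $p=\theta(1)$, the best response is the projection of $g(q_{-i})+p\nu$ onto the cube. Its third coordinate is $p$.

Let $p_k=\theta^k(1)$, and let $(a_k,b_k,c_k)$ be the stage-$k$ strategy of player $(k-1)\bmod 2$. Under either rule, each of these triples is the best response to the preceding one. So for $k\ge2$ we have $c_k=p_k$ and

$$a_{k+1}=\Pi(2a_k-4b_k+p_k-p_{k+1}),\qquad b_{k+1}=\min\{a_k,\,2b_k+(2a_k-1)^+\},\tag{6}$$

where $\Pi$ is the projection onto $[0,1]$.

Call $k\ge2$ a *trigger* if $b_{k+1}=a_k$. Whether $k$ is a trigger is determined by $q^k$. Call a trigger a *reset* if also $p_k\le p_{k+1}\le p_{k+2}$. At a reset, (6) gives successively

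$$a_{k+1}\le2a_k,\qquad a_{k+2}=0,\qquad b_{k+3}=0.\tag{7}$$

*Fixed belief.* Let $p_k\equiv p$, and suppose that there is no trigger. Then $b_{k+1}=2b_k+(2a_k-1)^+$ for all $k\ge2$. Boundedness forces $b_k=0$ and $a_k\le\frac12$ for all $k\ge2$. Then $a_{k+1}=2a_k$, which forces $a_k=0$. But this makes $k$ a trigger, a contradiction.

So there is a trigger, and it is a reset. By (7) and (6), the triples equal $(0,0,p)$ from some stage on. The remaining strategies obey the same recursion under the simultaneous rule, and are a delayed copy of these triples under the sequential rule.

Hence every trajectory reaches $e_p=((0,0,p),(0,0,p))$, which is an equilibrium. Every equilibrium is a constant trajectory, so there is no other. This proves property 2.

*Learning.* For every $q$, the vector $d=u^1(q)-u^0(q)$ lies in $[1,3]^2$. So $S^*(q)=\{0\}$, and Theorem 1(a) gives $p_k\to0$. Gaussian densities are positive, so $p_k>0$ for all $k$.

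Given $\mathcal F_k$, the stage-$k$ log-likelihood ratio is normal with mean $-|d|^2/2$ and variance $|d|^2$. With $\Phi$ the standard normal distribution function,
$$\mathbb P(p_{k+1}\ge p_k\mid\mathcal F_k)=\Phi(-|d|/2)\ge\Phi(-3).$$
Thus a trigger $k$ is a reset with conditional probability at least $\Phi(-3)^2$, and this is decided by stage $k+2$. Apply Lévy's lemma separately to even and odd $k$. Almost surely, if there are infinitely many triggers, then there are infinitely many resets.

Fix a sample path with these properties, and suppose that $a_k\le\frac12$ for all large $k$. Then $b_{k+1}=\min\{a_k,2b_k\}$ for all large $k$, so zero is absorbing for $b_k$. We claim that $b_k$ is eventually zero. If there are finitely many triggers, then eventually $b_{k+1}=2b_k$, and boundedness proves the claim. If there are infinitely many, a late reset proves it by (7).

Since $a_{k+1}<1$, equation (6) now gives, for all large $k$,
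$$a_{k+1}+p_{k+1}\ \ge\ (a_k+p_k)+a_k .$$
So the positive bounded sequence $a_k+p_k$ is eventually nondecreasing, with increments at least $a_k$. Hence $a_k\to0$. But then $a_k+p_k\to0$, which is impossible for such a sequence.

Therefore $a_k>\frac12$ infinitely often, almost surely. By Theorem 2(a), the only possible limit of $q^k$ is $e_0=0$. So $q^k$ does not converge. ∎

Here (N) fails through a loop: with a fixed belief, the triple $(2^{-n},0,p)$ grows to $(1,0,p)$ before returning to $(0,0,p)$.

The update is continuous and the equilibrium is unique, so Assumptions 1–3 of [2] hold. The example also refutes the global stability criterion [1, Proposition 2], since its only fixed point has complete information.

### 5.2 Both (C2) and (C3) can fail when the strategies converge

Take one player, $Q=[0,\frac14]$, $S=\{0,1,2\}$ and $u^s(q)=-q$. Use the linear rule with $\alpha^k=\frac12$ and $q^1=\frac14$. Then (A) and (N) hold, and $q^k=2^{-k-1}\to\bar q=0$.

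Let $\beta(q)=1/\log_2(1/q)$, with $\beta(0)=0$. This function is continuous, and $\beta(q^k)=1/(k+1)$. With $U=e^{-|y+q|}$, define $\phi^s(y\mid q)=\frac12U\,r_s$, where

$$r_0=1,\qquad r_1=\frac{2(U-\beta)^+}{(1-\beta)^2},\qquad r_2=\beta+8(1-\beta)\bigl(U-\tfrac12\bigr)^+.$$

Under $\phi^0$ the variable $U$ is uniform on $(0,1]$, and each $r_s$ is bounded with mean 1. So the $\phi^s$ are densities, jointly continuous in $(y,q)$. By symmetry they have mean $-q$.

For $s=1$ we have $\zeta_1(0)=0$ and $D_1(0)=1-\log2\in(0,\infty)$. But $\zeta_1(q^k)=1/(k+1)$, so Theorem 1(d) gives $\theta^k(1)=0$ eventually. The limit in (C2) is therefore $-\infty$, and (C2) fails.

For $s=2$ we have $\zeta_2(0)=\frac12$. But $r_2\ge\beta(q^k)>0$ at every stage, so $\theta^k(2)$ never vanishes. Thus (C3) fails.

### 5.3 The update schedule matters

Take one player, $Q=[0,1]$, $S=\{0,1\}$ and $u^s(q)=s-q$, with standard Gaussian noise and the simultaneous rule. Update the belief at the powers of 2. By Theorem 1(c),
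$$\tfrac1k\log\theta^k(1)=-\bigl(\tfrac12+o(1)\bigr)\,\tau(k)/k.$$
This has both $-\frac12$ and $-\frac14$ as limit points, so (C2) fails.

### 5.4 For arbitrary steps, (A) does not control late stages

Take one player, $Q=[0,1]$, $S=\{0,1\}$ and $u^s(q)=-q^2/2+s(1+q)$, with standard Gaussian noise. The best response is $\theta(1)$. Let $\alpha^1=1$ and $\alpha^k=0$ for $k\ge2$.

Under a fixed belief, the equilibrium is reached in one step, so (A) holds. Under learning, $q^k=\theta^2(1)>0$ for all $k\ge2$, whereas Theorem 1(a) gives $\bar\theta(1)=0$. So the limit strategy is not in $\mathrm{EQ}(\bar\theta)=\{0\}$.

## 6. Complements

### Nonperiodic weights

Section 5.4 shows that, for nonperiodic weights, the assumption must concern the dynamics at late stages. Use either of the following definitions of a $\theta$-path.

1. For any weights: a sequence obeying (2) with constant belief $\theta$, whose weights are a pointwise limit of translates $(w^{k_n+j})_{j\ge0}$ with $k_n\to\infty$. If $\alpha^k\to\alpha>0$, this is the linear rule with constant step $\alpha$.
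2. For the linear rule with $\alpha^k\to0$ and $\sum_k\alpha^k=\infty$: a Lipschitz solution in $Q$ of $\dot x\in\operatorname{conv}\mathrm{BR}(\theta,x)-x$, where $\mathrm{BR}=\prod_i\mathrm{BR}_i$. This is the usual continuous-time limit [12], also used in [3].

**Proposition 6.** With either definition, suppose that for every $\theta$, every $\theta$-path converges to a point of $\mathrm{EQ}(\theta)$, and that (N) holds. Then $q^k$ converges almost surely, and the conclusions of Corollary 3 hold.

*Proof.* By Theorem 1 and Lemma 4, it suffices to show that limit paths are $\bar\theta$-paths. In case 1, pass to a subsequence along which the translated weights converge, and argue as for Theorem 2.

In case 2, let $X$ take the value $q^k$ at time $\sum_{j<k}\alpha^j$, and interpolate linearly. Its slopes lie in $\mathrm{BR}(\theta^{k+1},q^k)-q^k$, so it is Lipschitz. Let $x=\lim X(t_n+\cdot)$ be differentiable at $t$, and put $C=\operatorname{conv}\mathrm{BR}(\bar\theta,x(t))-x(t)$.

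Fix $\eta>0$. By the closed graph property and $\alpha^k\to0$, for small $h$ and large $n$ all slopes of $X(t_n+\cdot)$ on $[t,t+h]$ lie within $\eta$ of $C$. By convexity, so does their average. Letting $n\to\infty$, then $h\to0$, then $\eta\to0$ gives $\dot x(t)\in C$. ∎

### The scope of (N)

*Contractions.* Suppose that the best response map is a contraction in the norm $\max_i|q_i|$. With a fixed belief, (2) never increases the distance to the unique equilibrium, so (N) holds. This covers the two-firm Cournot game and the investment game of [1, Examples 1 and 3].

*Potential games.* Consider the sequential rule. Suppose that each fixed-belief game has a continuous exact potential $P$, unique best responses and finitely many equilibria. Then $e\rightsquigarrow e'$ implies $P(e')>P(e)$, so (N) holds even if some equilibria are unstable.

To see this, note that $P$ is nondecreasing along paths, so the only alternative is $P(e')=P(e)$. Restart each path in (3) one step before it first reaches distance at least $\varepsilon$ from $e$, and take a subsequential limit as $\delta\to0$. The potential is constant along the limit. (If the remaining times to $T$ stay bounded, the limit reaches $e'$ and stays there.) With unique best responses, a step without gain is no move. So the limit is a constant path at an equilibrium exactly $\varepsilon$ away from $e$. We may take $\varepsilon$ in (3) as small as we like, so this is impossible.

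*Necessity.* Consider the simultaneous rule with finitely many equilibria, and suppose that $\rightsquigarrow$ has a cycle. Concatenate the path segments in (3) around the cycle, with $\delta\to0$. The result is a divergent sequence that obeys the fixed-belief rule up to errors tending to zero. So any convergence proof that uses only the vanishing of these errors must exclude cycles.

*Infinitely many equilibria.* Theorem 1 and Theorem 2(a) still apply. The proof of Lemma 4(b) also works with finitely many disjoint compact sets in place of points, and shows that the distance to one of them tends to zero. We do not claim convergence to a single point in that case.

## References

1. M. Wu, S. Amin and A. Ozdaglar, *Multi-agent Bayesian learning with best response dynamics: convergence and stability*, arXiv:2109.00719 (2021).
2. M. Wu, S. Amin and A. Ozdaglar, *Convergence and stability of coupled belief–strategy learning dynamics in continuous games*, arXiv:2206.05637; Math. Oper. Res. (2025), doi:10.1287/moor.2022.0161.
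3. M. Wu, S. Amin and A. Ozdaglar, *Multi-agent Bayesian learning with adaptive strategies: convergence and stability*, arXiv:2010.09128 (2020).
4. S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948).
5. M. Frick, R. Iijima and Y. Ishii, *Belief convergence under misspecified learning: a martingale approach*, Rev. Econ. Stud. 90 (2023).
6. H. R. Thieme, *Convergence results and a Poincaré–Bendixson trichotomy for asymptotically autonomous differential equations*, J. Math. Biol. 30 (1992).
7. M. W. Hirsch, H. L. Smith and X.-Q. Zhao, *Chain transitivity, attractivity, and strong repellors for semidynamical systems*, J. Dynam. Differential Equations 13 (2001).
8. M. Benaïm and S. J. Schreiber, *Ergodic properties of weak asymptotic pseudotrajectories for semiflows*, J. Dynam. Differential Equations 12 (2000).
9. M. Faure and G. Roth, *Ergodic properties of weak asymptotic pseudotrajectories for set-valued dynamical systems*, arXiv:1101.2154 (2011).
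10. Y. Katznelson and B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982).
11. D. Williams, *Probability with Martingales*, Cambridge University Press, 1991, Chapters 11–12.
12. M. Benaïm, J. Hofbauer and S. Sorin, *Stochastic approximations and differential inclusions*, SIAM J. Control Optim. 44 (2005).
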